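\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\zb}{\bar z}
\newcommand{\tm}{\tau_{\rm mjh}}

\title{Hydrodynamisation time of high-energy minijets\\
in expanding quark-gluon plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute analytically the time that a high-energy on-shell parton (minijet)
needs to hydrodynamise in a Bjorken-expanding Quark-Gluon Plasma, in
leading-order QCD kinetic theory. Simulations have suggested
$\tm\propto(\eta/s)^{3/2}\sqrt E$. We show that this law fails at large energy.
Taking the known relaxation of softer perturbations as input, we find for three
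flavours
\[
\tm=\frac{162\pi^4E_T}{\lambda^4\Lambda_T^2}
\left[1+\frac{5.28}{\sqrt L}-d\,\frac{\ln L}{L}+O(L^{-1})\right].
\]
Here $E_T$ is the transverse energy, $\lambda$ the 't~Hooft coupling,
$\Lambda_T^2$ the late-time value of $\tau T^3$, and $L=\ln(E_T/T)$. The
coefficient $d$ is $4.59$ for a gluon and $2.59$ for a quark. None of the three
terms is fitted, and none depends on the viscosity or on the relative tolerance
that defines hydrodynamisation. We also obtain the limiting time dependence of
the pressure anisotropy and the entropy produced by the minijet.
\end{abstract}

\tableofcontents

\section{Introduction}

Energetic quarks and gluons that cross the Quark-Gluon Plasma (QGP) formed at
RHIC and the LHC leave part of their energy in it. Models of the medium response
pass this energy to a fluid, see e.g.~\cite{Pablos}. They therefore need to know
when an on-shell parton, or \emph{minijet}, has become a hydrodynamic
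perturbation. QCD Effective Kinetic Theory (EKT)~\cite{AMY} can answer this
question, because one collision kernel governs both the parton and the plasma.

The answer is well understood for a static plasma of temperature $T$. A parton of
energy $E$ breaks up in a turbulent cascade~\cite{BMSS,BIM,MTS} and thermalises
in a time of order $\sqrt{E/T}/(\lambda^2T)$, up to
logarithms~\cite{KurkelaLu,SS,MTSS}. Arnold, Cantrell and Xiao computed the mean
stopping distance analytically~\cite{ACX}. More recently, the static
thermalisation time was related to the jet quenching parameter~\cite{BLMTZ}, and
the linearised collision operator of the gluon plasma was found to have a
spectral gap~\cite{gap}.

For an expanding plasma the question was studied numerically by Zhou, Brewer and
Mazeliauskas~\cite{ZBM}. They call a minijet hydrodynamised once its pressure
anisotropy is within $1\%$ of the hydrodynamic one. In terms of the scaled time
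$\tilde w=\tau T/(4\pi\eta/s)$, they conclude for large energies and couplings
that
\begin{equation}\label{eq:fit}
\tilde w_{\rm mjh}\approx2.7\,(E/E_0)^{1/3},\qquad\text{i.e.}\qquad
\tm\propto(\eta/s)^{3/2}E^{1/2},
\end{equation}
where $E_0=30Q_s$ and $Q_s$ is the saturation scale.

There is a known reason to doubt this exponent. In the bottom-up
scenario~\cite{BMSS}, the momentum that can be degraded in a time $\tau$ is of
order $\alpha_s^4T^3\tau^2$. This is linear in $\tau$ when $T^3\propto1/\tau$.
The same estimate underlies the mappings between expanding and static media
in~\cite{SW,Adhya1,Adhya2,CIS}. It gives the scale on which most of the energy is
deposited, but it does not determine the hydrodynamisation time. The hydrodynamic
anisotropy vanishes as $1/\tilde w$, so a minijet stays visible until its hard
remnant carries a very small fraction of the energy. One needs the far tail of
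the coupled quark-gluon cascade, and one needs it beyond the leading logarithm.

In this work we derive that tail and use it to obtain the first three terms of
the high-energy expansion of $\tm$, \cref{eq:main}. The calculation keeps the
full momentum-fraction dependence of all QCD splittings. The statements about the
leading-logarithmic cascade are proved, and the passage to EKT is an expansion
with explicit error estimates. The relaxation of the background and of softer
perturbations is an input taken from earlier numerical work.

The paper proceeds as follows. \Cref{sec:setup} collects the rates, the initial
conditions and the inputs. \Cref{sec:static} treats the cascade without
expansion. \Cref{sec:exp} adds the expansion and derives the hydrodynamisation
time, and \cref{sec:concl} concludes. The proof of the late-time law is in
\cref{app:tail}, and the numerical constants are evaluated in \cref{app:int}.

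\section{Setup}\label{sec:setup}

\subsection{QCD kinetic theory}

We use the same equations as Ref.~\cite{ZBM}. The background $\bar f$ is boost
invariant and transversely homogeneous. The minijet is a linear perturbation with
the same symmetries,
\begin{equation}\label{eq:boltz}
\Big(\partial_\tau-\frac{p_z}{\tau}\partial_{p_z}\Big)\delta f_a
=-\delta C^a_{2\leftrightarrow2}[\bar f,\delta f]
-\delta C^a_{1\leftrightarrow2}[\bar f,\delta f].
\end{equation}
The coupling $\lambda=g^2N_c$ is fixed and $N_c=3$. The label $a=g,q$ does not
distinguish quarks from antiquarks. We abbreviate
\begin{equation}
c=\frac{C_F}{C_A}=\frac49,\qquad n=\frac{N_f}{6},\qquad
\bar\alpha=\frac{\lambda}{4\pi^2},\qquad
\hat q_0=\frac12\alpha_sN_cTm_D^2=\frac{(1+n)\lambda^2T^3}{24\pi}.
\end{equation}
Unless stated otherwise $1\le N_f\le6$, and numerical values refer to $N_f=3$.

A parton $a$ of momentum $p\gg T$ produces collinear daughters $b$ with momentum
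fraction $z=1-\zb$ at the rate
\begin{equation}\label{eq:rate}
\frac{d\Gamma_{ab}}{dz}=\bar\alpha\sqrt{\frac{\hat q_0\LL}{p}}\;
\frac{\rho_{ab}(z)}{(z\zb)^{3/2}},
\end{equation}
with
\begin{equation}\label{eq:rho}
\begin{aligned}
\rho_{gg}&=(1-z\zb)^{5/2}, &
\rho_{gq}&=n\,z\zb\,(1-2z\zb)\sqrt{c-z\zb},\\
\rho_{qq}&=\tfrac c2\,z(1+z^2)\sqrt{z+c\zb^2},\qquad &
\rho_{qg}(z)&=\rho_{qq}(\zb).
\end{aligned}
\end{equation}
For $z\zb p\gg T$ the Coulomb logarithm obeys, uniformly in $z$ and in every
channel,
\begin{equation}\label{eq:log}
\LL=\ln\frac{z\zb\,p\,\LL}{T}+O(1).
\end{equation}
For $z\zb p\lesssim T$ it is bounded. These are the next-to-leading-logarithmic
rates of~\cite{AD}, as written in eqs.~(4.1) and (4.10) of~\cite{ACX}.\footnote{As
in~\cite{ZBM}, the soft broadening kernel is used for all momentum transfers. Its
correct form at $q_\perp\gg T$ multiplies $\hat q_0$ by
$(1+N_f/4)\zeta(3)/[(1+N_f/6)\zeta(2)]$ and changes the $O(1)$ term in
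\cref{eq:log}~\cite{ACX}. All times below are then divided by this factor.}

\subsection{Initial conditions}

\subsubsection{Background}

The background may start far from equilibrium at time $\tau_0$, with occupancies
that fall at least exponentially above $Q_s$. Our first input is that it
hydrodynamises, as found in~\cite{KZ,KM}. At late times it is then thermal up to
$O(1/\tilde w)$, with
\begin{equation}
T^3(\tau)=\Lambda_T^2/\tau .
\end{equation}
Its history does not depend on the minijet energy.

\subsubsection{Minijet perturbation}

The minijet is a parton of species $a$ and energy $E$, at a fixed angle
$0<\theta_0<\pi$ to the beam. We take $E_T=E\sin\theta_0\to\infty$ at fixed
background and coupling. The results are expressed through
\begin{equation}\label{eq:scales}
\tau_\infty=\frac{48\pi^4}{(1+n)c^2}\frac{E_T}{\lambda^4\Lambda_T^2},\qquad
L=\ln\frac{E_T}{T(\tau_\infty)},\qquad
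\tau_E=\frac{E_T}{4\bar\alpha^2(\hat q_0\tau)L}=\frac{2\pi c^2}{L}\,\tau_\infty .
\end{equation}
We write $X\asymp Y$ when $X/Y$ stays between two positive constants, and $C$
denotes constants independent of $E$.

\subsection{Hard and soft sectors}\label{sec:sectors}

Since \cref{eq:boltz} is linear, we can split $\delta f$ exactly into two parts.
The \emph{hard} part is evolved with an absorbing boundary at
\begin{equation}
p_*=E_T/L^8 .
\end{equation}
The \emph{soft} part is the remainder. Its sources are the absorbed partons,
together with the recoils and the changes of screening caused by the hard part.

Above $p_*$ the background is exponentially small, so hard partons evolve
independently of each other. Elastic scattering, flavour conversion, and the net
effect of stimulated emission and absorption act on them at relative rates of
order $\lambda^2T^2/p$, up to logarithms. Compared with \cref{eq:rate} this is
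suppressed by $\sqrt{T/p}$~\cite{ACX}. Hard partons therefore form a collinear
cascade. We check in \cref{app:corr} that this remains true in the far tail.

Let $\E=\tau\,\delta e=\E_h+\E_s$ be the comoving energy of the perturbation,
normalised to $\E(\tau_0)=E$. Its pressure anisotropy is
\begin{equation}
\A=\frac{\delta P_T-\delta P_L}{\delta e/3}.
\end{equation}
A hydrodynamised perturbation has
$\A=\A_{\rm hyd}\simeq3/(2\pi\tilde w)$~\cite{ZBM}. We write the soft contribution
to $\A\E$ as $\A_{\rm hyd}\E_s+\Pi$, which defines the transient stress $\Pi$.

Our second input is that energy injected below $p_*$ relaxes exponentially on the
static thermalisation time of a parton of momentum $p_*$. If $J$ is the energy
flux from the hard to the soft sector, this means
\begin{equation}\label{eq:soft}
|\Pi(\tau)|\le C\int^\tau\! d\tau'\,J(\tau')\,e^{-(\tau-\tau')/t_*},\qquad
t_*\sim\frac{\sqrt{p_*/T}}{\lambda^2T}\sim\frac{\sqrt{\tau\tau_\infty}}{L^4},
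\end{equation}
and likewise for parity-odd moments. At the times of interest $t_*\ll\tau$, so
this is a statement about an almost static plasma. It is supported by the
simulations of~\cite{KurkelaLu,MTSS,ZBM,BLMTZ} and by the gap found in~\cite{gap}.
We do not prove it. Only the weaker property $t_*\ll\tau/L$ is needed.

\section{Minijet cascade in non-expanding plasma}\label{sec:static}

In this section $T$ is constant and we work to leading logarithmic accuracy, so
$\LL$ is a constant too. Time is measured by
$\sigma=\bar\alpha t\sqrt{\hat q_0\LL/E}$.

\subsection{Surviving energy}

We use the tagged-fragment method of fragmentation theory~\cite{BY,Stephenson}.
Follow one unit of energy, which at each splitting goes to a daughter with
probability equal to that daughter's momentum fraction. Let $xE$ be the momentum
of the parton that carries this tag. With $y=\zb/z$ we have
$z\,|dz|/(z\zb)^{3/2}=y^{-3/2}dy$. The tag therefore makes the jumps
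\begin{equation}\label{eq:jump}
(a,x)\to\Big(b,\frac{x}{1+y}\Big)\qquad\text{at the rate}\qquad
\frac{\rho_{ab}}{\sqrt x}\,\frac{dy}{y^{3/2}} .
\end{equation}
It reaches $x=0$ in a finite time, and its energy is then deposited.

Let $S_a(\sigma)$ be the energy fraction not yet deposited. It equals the
probability that a tag starting from $(a,1)$ still has $x>0$. A tag starting from
$(a,x)$ survives with probability $S_a(\sigma/\sqrt x)$. The backward equation of
the process is thus $\D S=0$ with $S_a(0)=1$, where
\begin{equation}\label{eq:D}
(\D F)_a=F_a'(\sigma)+\sum_b\int_0^\infty\frac{dy}{y^{3/2}}\,\rho_{ab}
\Big[F_a(\sigma)-F_b\big(\sigma\sqrt{1+y}\big)\Big].
\end{equation}
For one species with $\rho=1$ the solution is $e^{-\pi\sigma^2}$~\cite{BIM}. In
QCD the sums $\rho_a=\rho_{ag}+\rho_{aq}$ lie between a positive constant
$\rho_-$ and $1$. As shown in \cref{app:comp}, this implies
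\begin{equation}\label{eq:gauss}
e^{-\pi\sigma^2}\le S_a(\sigma)\le e^{-\pi\rho_-^2\sigma^2}.
\end{equation}

The moments of the deposition time are
$M_a(\nu)=\nu\int_0^\infty\sigma^{\nu-1}S_a\,d\sigma$, with $M_a(0)=1$. Integrating
$\D S=0$ against $\sigma^{\nu-1}$ gives a recursion of a known
type~\cite{BY,Stephenson,AIR},
\begin{equation}\label{eq:mom}
\sum_b\Phi_{ab}(\nu)M_b(\nu)=\nu M_a(\nu-1),\qquad
\Phi_{ab}(\nu)=\int_0^\infty\frac{dy}{y^{3/2}}
\big[\delta_{ab}\rho_a-z^{\nu/2}\rho_{ab}\big].
\end{equation}
The case $\nu=1$ is the energy stopping distance of~\cite{ACX}.

\subsection{Late-time decay}

The bounds \eqref{eq:gauss} are too weak for our purpose. In \cref{app:trial} we
prove that, for $\sigma\ge1$,
\begin{equation}\label{eq:tail}
S_a(\sigma)\asymp\psi_a(\sigma)\equiv
\sigma^{2\gamma_a}\exp\big(-\pi c^2\sigma^2+2B\sigma\big),
\end{equation}
where
\begin{equation}\label{eq:B}
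B=\int_0^\infty\frac{dy}{y^{3/2}}(c-\rho_q)=1.471,\qquad
\gamma_q=\frac{B^2}{4\pi c^2}-\frac52=-1.629,\qquad
\gamma_g=\gamma_q-1 .
\end{equation}
The Gaussian factor for a quark is the one familiar from soft-gluon quenching
weights~\cite{BDMS}. The factor $e^{2B\sigma}$ appears because hard splittings are
less frequent than the soft limit $\rho_q=c$ would predict.

A gluon minijet decays with the \emph{quark} Casimir as well. Its most likely way
to survive is to pass almost all of its momentum to a quark early on, which costs
only a factor $\sigma^{-2}$. This agrees with the late-time quark dominance
discussed in~\cite{MTS,SS}.

In Yang-Mills theory \cref{eq:tail} holds for gluons with $c\to1$ and
$\rho_q\to\rho_{gg}$, so that $B=3.571$ and $\gamma=B^2/4\pi-5/2=-1.485$. That
one-species case is also covered by the general results of Haas~\cite{Haas}. We
have not found the coupled case in the literature.

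\section{Minijet hydrodynamisation in expanding plasma}\label{sec:exp}

\subsection{Hard energy}

Between splittings $p_T$ and $\tau p_z$ are constant. All hard fragments
therefore share one direction, and their momenta are $x\,p_0(\tau)$ with
\begin{equation}
p_0(\tau)=E\sqrt{\sin^2\theta_0+(\tau_0/\tau)^2\cos^2\theta_0}.
\end{equation}
To leading logarithmic accuracy $\LL=L$, and all rates \eqref{eq:rate} have the
same time dependence. The fraction $x$ then follows the process \eqref{eq:jump}
with the clock
\begin{equation}\label{eq:clock}
\sigma(\tau)=\bar\alpha\int_{\tau_0}^\tau d\tau'
\sqrt{\frac{\hat q_0(\tau')L}{p_0(\tau')}}\simeq\sqrt{\frac{\tau}{\tau_E}} .
\end{equation}
The redshift and the non-equilibrium stage last for a time that is independent of
$E$. Viscous corrections to the integrand fall as $\tau'^{-7/6}$ and are
integrable. Together these effects shift $\sigma$ only by $O(\sqrt{L/E})$, and
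from now on we set $\sigma^2=\tau/\tau_E$.\footnote{A minijet exactly along the
beam is exceptional. It has $p_0=E\tau_0/\tau$ and $\sigma\propto\tau\sqrt{L/E}$,
so its deposition time does grow as $\sqrt E$, up to logarithms.}

For $\tau\gg\tau_0$ the hard partons move in the transverse plane. At fixed
$\sigma$ their energy satisfies $\E_h/E_T\to S_a(\sigma)$.

We also need times $\tau\sim\tau_\infty$, where $\sigma^2\sim L$. There a relative
error $\ln L/L$ in the rates would change $\E_h$ by a power of $L$, so the
argument of the logarithm matters. A surviving parton typically radiates quanta of
energy $E_T/\sigma^2\sim E_T/L$. For these quanta \cref{eq:log} gives
$\LL=L+O(1)$, which suggests that the choice of $L$ in \cref{eq:scales} is the
right one. \Cref{app:corr} confirms this by showing that, with the full rates,
\begin{equation}\label{eq:hard}
\E_h\asymp E_T\,\psi_a(\sigma)\qquad\text{for}\qquad
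\tfrac14\tau_\infty\le\tau\le2\tau_\infty .
\end{equation}

\subsection{Hydrodynamisation}

\subsubsection{Net-energy perturbations}

Transverse hard partons have anisotropy $3/2$. For $\tau\gg\tau_0$ we therefore
have
\begin{equation}\label{eq:split}
(\A-\A_{\rm hyd})\,\E=\big(\tfrac32-\A_{\rm hyd}\big)\E_h+\Pi .
\end{equation}
Energy conservation reads $\partial_\tau(\tau\delta e)=-\delta P_L$. Since
$\delta e=2\delta P_T+\delta P_L$, it can be written as
\begin{equation}\label{eq:cons}
\frac{d}{d\tau}\big(\tau^{1/3}\E\big)=\frac29\,\tau^{-2/3}\A\,\E .
\end{equation}
We integrate this up to $\tau\gtrsim\tau_E$. The hard term contributes at order
$E_T\tau_E^{1/3}$. The initial value and the term with
$\A_{\rm hyd}\propto\tau^{-2/3}$ contribute $E$ times a constant. By
\cref{eq:soft} the term with $\Pi$ is suppressed by a power of $t_*/\tau_E$. Only
the hard term remains, and
\begin{equation}\label{eq:energy}
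\E\simeq E_T\,\sigma^{-2/3}G_a(\sigma),\qquad
G_a(\sigma)=\frac23\int_0^\sigma\frac{d\sigma'}{\sigma'^{1/3}}\,S_a(\sigma').
\end{equation}
At fixed $\tau/\tau_E$ the anisotropy thus approaches the universal curve
\begin{equation}\label{eq:curve}
\A\to\frac32\,\frac{\sigma^{2/3}S_a(\sigma)}{G_a(\sigma)}
\;\ge\;\frac32\,e^{-\pi\tau/\tau_E}.
\end{equation}
The inequality follows from $G_a\le\sigma^{2/3}$ and \cref{eq:gauss}.

This already excludes \cref{eq:fit} at large energy. At any time
$\tau\propto\sqrt E$ we have $\tau/\tau_E\to0$, and the anisotropy tends to its
maximal value $3/2$. Even an absolute tolerance $\epsilon$ on $\A$ cannot be met
before $(\tau_E/\pi)\ln[3/(2\epsilon)]$.

We define $\tm$ as the time after which
\begin{equation}\label{eq:crit}
|\A-\A_{\rm hyd}|\le\epsilon\,\A_{\rm hyd},
\end{equation}
for a fixed $\epsilon>0$. The one-percent agreement required in~\cite{ZBM}
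corresponds to $\epsilon=0.01$. Consider $\tau=r\tau_\infty$ with
$\frac12\le r\le2$. From \cref{eq:scales} and $(\tau T)^2=\Lambda_T^2\tau/T$ we get
\begin{equation}\label{eq:two}
\pi c^2\sigma^2=\frac{rL}{2},\qquad
\A_{\rm hyd}\asymp\frac1{\tau T}\asymp\sqrt{\frac{T}{E_T}}\asymp e^{-L/2}.
\end{equation}

We first show that $\Pi$ can neither dominate nor cancel the hard term in
\cref{eq:split}. \Cref{eq:hard} and $\E_h\le E$ imply
$\E_h(\tau')\le C\E_h(\tau)e^{CL(\tau-\tau')/\tau}$ for $\tau'<\tau$. We insert
$J=-d\E_h/d\tau$ in \cref{eq:soft} and integrate by parts. Since
$t_*\ll\tau/L$, this gives $|\Pi|\le C\E_h$. Next we average \cref{eq:soft} over an
interval of length $\tau/L$, on which $\E_h$ changes by a bounded factor. The
average of $|\Pi|$ is at most $C(Lt_*/\tau)\E_h\ll\E_h$. Hence the maximum of
$|\A-\A_{\rm hyd}|$ over every such interval is $\asymp\E_h/\E$.

Using \cref{eq:hard,eq:energy,eq:two} and $G_a(\infty)=M_a(2/3)$, this maximum
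obeys
\begin{equation}\label{eq:ratio}
\ln\frac{|\A-\A_{\rm hyd}|}{\A_{\rm hyd}}
=\frac{(1-r)L}{2}+\frac Bc\sqrt{\frac{2rL}{\pi}}
+\Big(\gamma_a+\frac13\Big)\ln L+O(1).
\end{equation}
The explicit terms decrease with $r$, with a slope of order $L$. The right-hand
side therefore crosses $\ln\epsilon$ within a window of width $O(1/L)$ in $r$.
There is no further crossing at $r>2$. Indeed, each unit of $\sigma$ removes at
least a fixed fraction of the hard energy, while $\A_{\rm hyd}\E$ falls only as
$1/\tau$.

Solving for $r$ gives our main result,
\begin{equation}\label{eq:main}
\boxed{\;\tm=\frac{48\pi^4}{(1+n)c^2}\,\frac{E_T}{\lambda^4\Lambda_T^2}
\left[1+\frac{b}{\sqrt L}-d_a\frac{\ln L}{L}+O\Big(\frac1L\Big)\right]\;}
\end{equation}
with $b=\sqrt{8/\pi}\,B/c$ and $d_a=-2\gamma_a-2/3$. The coefficients are listed
in \cref{tab}. The tolerance and $\eta/s$ enter only the $O(1/L)$ term.

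\begin{table}[t]
\centering
\begin{tabular}{lccc}
\hline
minijet & $\tau_\infty\lambda^4\Lambda_T^2/E_T$ & $b$ & $d_a$\\
\hline
gluon, $N_f=3$ & $162\pi^4$ & $5.28$ & $4.59$\\
quark, $N_f=3$ & $162\pi^4$ & $5.28$ & $2.59$\\
gluon, Yang-Mills ($n=0$, $c\to1$) & $48\pi^4$ & $5.70$ & $2.30$\\
\hline
\end{tabular}
\caption{Coefficients of the hydrodynamisation time in \cref{eq:main}.}
\label{tab}
\end{table}

\subsubsection{Jet energy and coupling constant scaling}

\Cref{eq:main} differs from \cref{eq:fit} in three ways. The time is linear in
the energy, so $\tilde w_{\rm mjh}\propto E_T^{2/3}$. The minijet direction enters
through $\sin\theta_0$. At fixed $\Lambda_T$ the coupling dependence is
$\lambda^{-4}$, whereas $(\eta/s)^{3/2}\sim\lambda^{-3}$.

The leading term contains no logarithm, unlike the static stopping distance. The
reason is visible in \cref{eq:two}. The Coulomb logarithm speeds up the cascade,
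but the number of $e$-foldings needed to reach the viscous anisotropy grows in
the same proportion.

It is natural to evaluate \cref{eq:main} at the reference point of~\cite{ZBM}.
This is a transverse gluon with $E=30Q_s$, at $\lambda=10$, $\Lambda_T=0.47Q_s$ and
$\eta/s=0.97$. We find $\Lambda_T\tau_\infty=101$ and $L=5.7$. The three terms in
the bracket sum to $1.8$, so that
\begin{equation}
\tilde w_{\rm mjh}=\frac{(\Lambda_T\tm)^{2/3}}{4\pi\eta/s}\approx2.6,
\end{equation}
against the simulated $2.7$.\footnote{The interpolated rate used in those
simulations omits the factor $\LL$ inside the logarithm in \cref{eq:log}. This
replaces $L$ by $L-\ln L$ in the clock, lowers $d_a$ by one, and gives $2.9$.}
This checks only the order of magnitude. At $L=5.7$ the corrections in the bracket
exceed the leading term, and elastic energy loss is not yet negligible. For the
same reasons our result does not contradict the data of~\cite{ZBM}. It contradicts
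their extrapolation to large energy.

\subsubsection{Net-momentum perturbations}

For the parity-odd part, Ref.~\cite{ZBM} monitors
$\delta M_z=\sum_a\nu_a\int\frac{d^3p}{(2\pi)^3}\frac{p_z^3}{p^2}\delta f_a$, where
$\nu_a$ counts degrees of freedom. In equilibrium
$\delta M_z=\frac35\delta T^{tz}$. Take $\cos\theta_0\neq0$. \Cref{eq:boltz}
conserves $\tau^2\delta T^{tz}$, and the collinear hard fragments carry the
fraction $S_a$ of it. They do not contribute to $\delta M_z$, because
$p_z/p\to0$ for them. The soft sector carries the rest, so at fixed $\sigma$
\begin{equation}
\frac{\delta M_z}{\delta T^{tz}}\to\frac35\big[1-S_a(\sigma)\big].
\end{equation}
This ratio has a non-zero equilibrium value. A relative tolerance is therefore
met at a fixed $\sigma$, that is at $\tau\asymp\tau_\infty/L$. Net-momentum
perturbations hydrodynamise earlier than net-energy ones by a factor of order $L$.
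The same ordering was seen in~\cite{ZBM}.

\subsection{Flavour dependence and entropy production}

Since $\tau=\sigma^2\tau_E$, the mean deposition time is the second moment of the
static cascade. To leading logarithmic accuracy, \cref{eq:mom,app:int} give
\begin{equation}
\langle\tau\rangle_g=0.78\,\tau_E,\qquad\langle\tau\rangle_q=2.00\,\tau_E,\qquad
\tau_E=\frac{64\pi^5E_T}{\lambda^4\Lambda_T^2L}.
\end{equation}
A quark thus takes about $2.6$ times longer than a gluon to deposit its energy.
Their hydrodynamisation times nevertheless differ only by the relative amount
$2\ln L/L$, because both are set by the quark tail. This matches the small delay
of quark minijets reported in~\cite{ZBM}.

At late times \cref{eq:energy} gives $\E\propto\tau^{-1/3}$. The entropy added to
the fluid, $\E/T$, then tends to
\begin{equation}
\Delta\mathcal S_a=M_a(2/3)\,\frac{E_T}{T(\tau_E)}\propto\frac{E_T^{4/3}}{L^{1/3}}.
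\end{equation}
H\"older's inequality bounds $M_a(2/3)$ between $M_a(1)^{4/3}M_a(2)^{-1/3}$ and
$M_a(1)^{2/3}$. Hence $0.73<M_g(2/3)<0.83$ and $1.02<M_q(2/3)<1.14$. The entropy
grows faster than the energy because harder minijets are absorbed by a colder
plasma.

\section{Conclusions}\label{sec:concl}

We have derived the high-energy limit of the minijet hydrodynamisation time in a
Bjorken-expanding plasma, \cref{eq:main}. It replaces the empirical $\sqrt E$ law
by one that is linear in the transverse energy, with a closed-form coefficient and
two explicit corrections. Hydrodynamisation is controlled by rare surviving
quarks. It occurs later than the typical energy deposition by a factor of order
$\ln(E_T/T)$, and at leading order it is the same for quark and gluon minijets.

The result has three limitations. First, it takes the relaxation of the
background and of the soft sector as input, although the decay of the hard
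energy, \cref{eq:hard}, does not rely on \cref{eq:soft}. Second, the expansion
parameter $L^{-1/2}$ is not small at the energies simulated so far. Third, it
concerns the same idealised theory as Ref.~\cite{ZBM}, with a fixed coupling,
local splitting rates and an expansion that stays one-dimensional. Running
coupling, overlapping formation times and transverse flow will modify it in a
real collision.

Existing kinetic codes can test these predictions. At large energy, the
anisotropies of minijets with different energies, angles and couplings should
collapse on \cref{eq:curve} when plotted against $\tau/\tau_E$.

\appendix

\section{Late-time decay of the cascade}\label{app:tail}

\subsection{Comparison principle}\label{app:comp}

By \cref{eq:jump}, the mean of $\sqrt x$ decreases at a rate of at least
$S_a\,\rho_-\int dy\,y^{-3/2}(1-\sqrt z)$. Hence $\int S_a\,d\sigma$ is finite.
Since $S_a$ is monotonic, it tends to zero. The integral term in \cref{eq:D} is of
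the order of half a derivative, so the bounded solution $S$ is continuously
differentiable for $\sigma>0$.

Let $F=(F_g,F_q)$ be smooth and vanish at infinity. Suppose that $\D F\ge0$ for
$\sigma>\sigma_0$ and that $F\ge S$ at $\sigma_0$. Then $F\ge S$ for all
$\sigma\ge\sigma_0$.

To prove this, suppose that $H=F-S$ is negative somewhere. It then attains a
negative minimum over both species, at some $a$ and $\sigma>\sigma_0$. There
$H_a'=0$, and every bracket in \cref{eq:D} is non-positive. The brackets are
strictly negative at large $y$, because $H\to0$. Thus $(\D H)_a<0$, which is a
contradiction. The statement with all inequalities reversed follows in the same
way.

We will use the integral
\begin{equation}\label{eq:stable}
\int_0^\infty\frac{dy}{y^{3/2}}\big(1-e^{-\Omega y}\big)=2\sqrt{\pi\Omega}.
\end{equation}
For $F_g=F_q=e^{-\pi\kappa^2\sigma^2}$ it gives
\begin{equation}
(\D F)_a=F_a\int_0^\infty\frac{dy}{y^{3/2}}(\rho_a-\kappa)
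\big(1-e^{-\pi\kappa^2\sigma^2y}\big).
\end{equation}
The choices $\kappa=1$ and $\kappa=\rho_-$ prove \cref{eq:gauss}.

\subsection{Trial functions}\label{app:trial}

From \cref{eq:rho} we have, for all $y>0$,
\begin{equation}\label{eq:small}
\begin{aligned}
\rho_{qq}&=c\big(1-\tfrac52y\big)+O(y^2),\qquad & \rho_{qg}&=O(y),\\
\rho_{gg}&=1-\tfrac52y+O(y^2), & \rho_{gq}&=n\sqrt c\,y+O(y^2).
\end{aligned}
\end{equation}
Put $m=c\sqrt\pi$ and consider
\begin{equation}
F_q=\sigma^{2\gamma}\exp\Big(-m^2\sigma^2+2B\sigma+\frac k\sigma\Big),\qquad
F_g=\frac{\mu}{\sigma^2}F_q .
\end{equation}
The constants in the error terms below are independent of $k$ once $\sigma$
exceeds some $\sigma_0(k)$. Expanding the exponent in $y$ gives
\begin{equation}
\frac{F_q(\sigma\sqrt{1+y})}{F_q(\sigma)}=e^{-\Omega y+\Delta},\qquad
\Omega=-\frac{\sigma F_q'}{2F_q}=m^2\sigma^2-B\sigma-\gamma+\frac{k}{2\sigma},
\end{equation}
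with $|\Delta|\le C\sigma\min(y,y^2)$. Since $\Omega\gg\sigma$, dropping $\Delta$
changes this ratio by at most $C\sigma y^2e^{-\Omega y/2}$. After integration
against $y^{-3/2}$ that error is $O(\sigma^{-2})$.

In the quark component of \cref{eq:D} we write
\begin{equation}
\rho_q-\rho_{qq}e^{-\Omega y}
=(\rho_q-c)+c\big(1-e^{-\Omega y}\big)+(c-\rho_{qq})e^{-\Omega y}.
\end{equation}
The three terms are integrated with \cref{eq:B,eq:stable,eq:small}. The term
containing $F_g$ is $O(\sigma^{-3})F_q$. Thus
\begin{equation}
\frac{(\D F)_q}{F_q}=-\frac{2\Omega}{\sigma}-B+2m\sqrt\Omega
+\frac{5m}{2\sqrt\Omega}+O(\sigma^{-2}).
\end{equation}
We insert
\begin{equation}
2m\sqrt\Omega=2m^2\sigma-B-\frac1\sigma\Big(\gamma+\frac{B^2}{4m^2}\Big)
+\frac{k}{2\sigma^2}+O(\sigma^{-2}).
\end{equation}
The terms of order $\sigma$ and of order $1$ cancel, which leaves
\begin{equation}\label{eq:resq}
\frac{(\D F)_q}{F_q}=\frac1\sigma\Big(\gamma-\frac{B^2}{4m^2}+\frac52\Big)
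-\frac{k}{2\sigma^2}+O(\sigma^{-2}).
\end{equation}
The first term vanishes for $\gamma=\gamma_q$.

For the gluon component the leading order suffices. Relative to $F_g$, the
derivative gives $-2\pi c^2\sigma$ and the $gg$ term gives
$2\sqrt{\pi\Omega}\simeq2\pi c\sigma$. Conversion to a quark gives
$-(\sigma^2/\mu)\,n\sqrt{\pi c/\Omega}$. Therefore
\begin{equation}\label{eq:resg}
\frac{(\D F)_g}{F_g}=2\pi c(1-c)\Big(1-\frac{\mu_0}{\mu}\Big)\sigma+O(1),\qquad
\mu_0=\frac{n}{2\pi c^{3/2}(1-c)} .
\end{equation}

Let $F^+$ have $\mu=2\mu_0$ and $k$ large and negative. Let $F^-$ have
$\mu=\mu_0/2$ and $k$ large and positive. By \cref{eq:resq,eq:resg},
$\D F^+\ge0\ge\D F^-$ beyond some $\sigma_0$. By \cref{eq:gauss},
$S(\sigma_0)>0$, so $C^{-1}F^-\le S\le CF^+$ at $\sigma_0$ for large $C$. The
comparison principle extends this to all $\sigma\ge\sigma_0$. Since
$F_a^\pm\asymp\psi_a$, \cref{eq:tail} follows. For Yang-Mills theory only
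\cref{eq:resq} is needed, with $c\to1$.

\subsection{Corrections to the leading-logarithmic cascade}\label{app:corr}

We now derive \cref{eq:hard}. Fix $\tau$ in the stated range, so that
$\sigma^2\asymp L$. The tag is removed when $x$ falls below $L^{-8}$. We show that
the same functions $F^\pm$ still bound its survival probability.

\paragraph{Early times.}
Before $\tau L^{-8}$ the clock advances by $O(L^{-7/2})$, including the
non-equilibrium stage. The mean of $1-x$ and the probability to change species are
of this order. With probability close to one, the tag therefore ends this stage
with its original species and with $x>1-1/L$. Such a change of $x$ alters
$\psi_a(\sigma/\sqrt x)$ by a bounded factor. A smaller $x$ only lowers it. A
change of species raises it by at most $O(L)$, which does not compensate the
probability $O(L^{-7/2})$. We may thus start at $\tau L^{-8}$.

\paragraph{Running logarithm.}
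Let $\sigma'$ be the clock \eqref{eq:clock} with $L$ replaced by
\begin{equation}
L'=\ln\frac{E_T}{T(\tau')}=L+\frac13\ln\frac{\tau'}{\tau_\infty}.
\end{equation}
Its final value is $\sigma_f=\sigma[1+O(\beta)]$, where $\beta=1/(2L)$. In this
clock the rates \eqref{eq:jump} are multiplied by $\sqrt{\LL/L'}$. For any $U$
between two fixed powers of $L$, \cref{eq:log} gives
\begin{equation}\label{eq:factor}
\sqrt{\frac{\LL}{L'}}=\Big(\frac{xL}{U^2}\Big)^{\beta}
\Big[1+O(\beta)\big(1+|\ln(z\zb U^2)|\big)\Big].
\end{equation}
Here we used $\ln(xL/U^2)=O(\ln L)$ and $\ln\LL=\ln L+O(1)$. If $z\zb$ is so small
that $\LL<L/2$, the error term is at least of order one and the estimate is
trivial. Bethe-Heitler emissions are therefore included.

For constants $\sigma_1\ge\sigma_f$ and $\kappa=1+O(\beta)$, define $U$ along the
path of the tag by
\begin{equation}
U=\kappa\,(\sigma_1-\sigma')\,R,\qquad
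R=\frac1{\sqrt x}\Big(\frac{xL}{U^2}\Big)^\beta .
\end{equation}
Between splittings $dU/d\sigma'=-\kappa R/(1+2\beta)$. A splitting multiplies
$U^2$ by $(1+y)^{(1-2\beta)/(1+2\beta)}$. For $F=F^\pm$ and $U\ge\sigma_0$, the
mean rate of change of $F_a(U)$ is then
\begin{equation}\label{eq:drift}
-R\Big[(\D F)_a(U)+(\kappa-1)F_a'(U)+O(\beta U)F_a(U)\Big].
\end{equation}
The error term has three sources.
\begin{itemize}
\item The factor $1+2\beta$ in the drift multiplies $F_a'\simeq-2m^2UF_a$.
\item The error in \cref{eq:factor} multiplies a change of $F$ that is at most
$CF_a\min(1,U^2y)$ when the species is kept. The integral
$\int dy\,y^{-3/2}\min(1,U^2y)(1+|\ln z\zb U^2|)$ is $O(U)$. For $g\to q$ the
ratio $F_q/F_g\sim U^2$ multiplies an integral of order $1/U$, since
$\rho_{gq}=O(y)$. The other species-changing terms are $O(\ln U)$.
\item The modified jump changes $F_b$ by at most
$C\beta U^2y\,e^{-U^2y/C}F_b(U)$ for $y\le1$. For $y>1$ the change is $\beta F_b(U)$
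times an exponentially small factor. The integral is again $O(\beta U)F_a$.
\end{itemize}

\paragraph{Other processes.}
Energy transfers $|\omega|\lesssim T$, whether elastic or radiative, give a drag of
order $\lambda^2T^2$ and a diffusion constant of order $\lambda^2T^3$, up to
logarithms. Larger elastic losses occur at the rate
$\lambda^2T^2d\omega/\omega^2$, and larger gains are exponentially suppressed.
Elastic conversions occur at the rate $\lambda^2T^2L/p$. In the hard sector $U$ and
$1/x$ are bounded by powers of $L$. Each of these processes thus adds to
\cref{eq:drift} a term of relative size $\sqrt{T/E_T}$ times a power of $L$. This
is far smaller than the error already kept.

The mean square deflection of the tag is $O(E^{-2})$ up to logarithms. A
deflection above $1/L$ is therefore much less likely than
$\psi_a\ge E^{-4/3+o(1)}$. A smaller deflection redshifts $x$ by $o(1/L)$, which
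is negligible.

\paragraph{Upper bound.}
Take $\sigma_1=\sigma_f$ and $\kappa=1-C\beta$ with $C$ large. The second term in
\cref{eq:drift} is positive and exceeds the error, so $F^+_a(U)$ decreases on
average. Removing tags only lowers the average further. A tag that survives until
$\sigma_f$ ends at $U=0$ and must pass $U=\sigma_0$. Stopping it there, we find
that the survival probability is at most
$F_a^+(U_{\rm in})/\min_bF_b^+(\sigma_0)$, where $U_{\rm in}$ is the initial value
of $U$.

\paragraph{Lower bound.}
Take $\sigma_1=\sigma_f+1/\sigma$ and $\kappa=1+C\beta$. Now $F_a^-(U)$ increases
on average. A tag removed before $\sigma_f$ has $U\gtrsim L^{7/2}$, where $F^-$ is
negligible compared with $F_a^-(U_{\rm in})$. Since $F^-$ is bounded, the tag
reaches either $\sigma'=\sigma_f$ or $U=\sigma_0$ with probability at least
$F_a^-(U_{\rm in})/C$.

From $U=\sigma_0$ it survives until $\sigma_f$ with a probability bounded away
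from zero. To see this, note that the splitting rates are at most twice those in
\cref{eq:jump}. By \cref{eq:stable}, $\exp[-C(\sigma_1-\sigma')^2/x]$ then
increases on average for large $C$. This function starts at a value of order one,
never exceeds one, and is negligible for removed tags.

In both bounds $U_{\rm in}=\sigma[1+O(\beta)]$, because $L/\sigma^2\asymp1$. As
$\beta\sigma^2=O(1)$, we have $F^\pm_a(U_{\rm in})\asymp\psi_a(\sigma)$. This
establishes \cref{eq:hard}.

\section{Integrals of the splitting kernels}\label{app:int}

Let $v=z\zb$, $h=(1+z^2)\sqrt{z+c\zb^2}$ and
$\langle X\rangle=\pi^{-1}\int_0^1dz\,X/\sqrt v$. Using the substitution
$z\leftrightarrow\zb$ in \cref{eq:mom,eq:B}, we obtain
\begin{equation}
\begin{aligned}
B&=\tfrac{\pi c}{2}\big\langle(2-h)/\zb\big\rangle=1.471,\\
\Phi_{qq}(2)&=\tfrac{\pi c}{2}\big\langle(1+z)h\big\rangle=1.323,\\
\Phi_{qg}(2)&=-\tfrac{\pi c}{2}\big\langle\zb h\big\rangle=-0.289,\\
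\Phi_{gg}(2)&=\pi\big\langle(1-v)^{5/2}\big\rangle
+\tfrac{\pi n}{2}\big\langle(1-2v)\sqrt{c-v}\big\rangle=2.634,\\
\Phi_{gq}(2)&=-\tfrac{\pi n}{2}\big\langle(1-2v)^2\sqrt{c-v}\big\rangle=-0.277 .
\end{aligned}
\end{equation}
The averaged functions are analytic on $[0,1]$, so a few Gauss-Chebyshev nodes
suffice. For example, at $z=0.0381,\,0.3087,\,0.6913,\,0.9619$ the function
$(2-h)/\zb$ equals $1.3813,\,1.7493,\,2.3782,\,2.9173$, with mean $2.1065$. For
Yang-Mills theory, the identity $\langle v^j\rangle=\binom{2j}{j}16^{-j}$ gives
\begin{equation}
B=\frac\pi2\Big\langle\frac{1-(1-v)^{5/2}}{v}\Big\rangle
=\frac\pi2\Big(\frac52-\frac{15}{64}+\frac{15}{2048}
+\frac{25}{131072}+\dots\Big)=3.571 .
\end{equation}

The first moments follow from Table~II of~\cite{ACX}. For $N_f=3$ it lists
$a_g^{(e)}=6.79311$ and $a_q^{(e)}=4.19719$, and in our normalisation
$M(1)=9/(\sqrt\pi\,a^{(e)})$. Thus $M_g(1)=0.747$ and $M_q(1)=1.210$.
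\Cref{eq:mom} with $\nu=2$ then gives $M_g(2)=0.778$ and $M_q(2)=2.00$.

\end{document}
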